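\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=black,linkcolor=black]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Optimal delay exponents of carrier-sense protocols\\ in random-access networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study how fast the queues of a random-access network must grow as the load approaches capacity. Each node sees only its own queue and whether a neighbor is transmitting, and has no exact clock. Let $\eps$ be the distance to capacity. On a complete bipartite graph whose larger side has $m\ge2$ nodes, the smallest mean backlog over all protocols is of order $\eps^{-(2-2/m)}$.

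For arbitrary graphs we construct a protocol that does not know the load, is maximally stable, and has mean backlog $O(\eps^{-2}\log^2(1/\eps))$. The optimal worst-case delay exponent of distributed random access is therefore $2$, against $1$ for centralized scheduling.

\medskip\noindent
\emph{Keywords:} Random-access networks, carrier sensing, heavy traffic, delay, metastability.\\
\emph{MSC2020:} 60K25, 60K30, 90B15, 90B18.
\end{abstract}

\section{Introduction}

We first explain the question and what is known about it (Section~\ref{S1.1}). We then define the class of protocols (Section~\ref{S1.2}) and give the results (Section~\ref{S1.3}). Comments on their scope and their proofs are collected in Section~\ref{S1.4}.

\subsection{Motivation and background}\label{S1.1}

In a random-access network the servers sit at the nodes of an interference graph, neighbors cannot transmit together, and each node decides for itself when to take and release the medium. Near capacity, the network must keep a large independent set active almost all the time. It must also move between such sets often enough to serve every node.

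These two demands conflict. Borst, den Hollander, Nardi and Sfragara \cite{BdHNS20} quantified the conflict for queue-based activation rates on complete bipartite graphs, and treated general bipartite graphs in \cite{BdHNS24}. If the $m$ nodes of the active side reactivate at a large rate $\nu$, then the other side waits a time of about $\nu^{m-1}/m$ until all of them are off together, unless the queues drain first. The purpose of that analysis was to understand starvation and delay well enough to design protocols that avoid them. Here we address the underlying question: \emph{what is the best delay that a distributed protocol can achieve?}

Let $\eps$ be the relative distance from the load to the boundary of the capacity region. The centralized MaxWeight policy \cite{TE92} is \emph{maximally stable}, that is, stable for every $\eps>0$, and its mean backlog is $O(1/\eps)$. By Little's law, mean backlog and mean delay are proportional. Carrier-sense (CSMA) protocols whose rates grow slowly with the queues are maximally stable as well \cite{GS10,RSS09,SS12,SST11}, but their delays are far larger.

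Bouman, Borst and van Leeuwaarden \cite{BBvL14} asked whether this loss is inherent. They proved that logarithmic rules give a backlog at least exponential in $1/\eps$. For fixed rates they obtained lower bounds that are powers of $1/\eps$, with exponents that depend on the graph and can be arbitrarily large. Steeper rules can be unstable \cite{GBW14}. They also suffer from the \emph{lingering effect} of Simatos, Bouman and Borst \cite{SBB13}, who showed for particular rules that the backlog can grow like $\eps^{-2}$ because nodes that have finished must wait for the others. Even on the complete graph, small polynomial rates give superlinear growth \cite{CBMSW}.

Several remedies have been proposed. Rapid mixing gives short delays on a fraction of the capacity region \cite{JLNSW}. Lotfinezhad and Marbach \cite{LM11} let all nodes release the medium periodically, with a period tuned to $\eps$, and obtain the exponent $3$ on lattice-like graphs. Other schemes interleave many copies of the CSMA dynamics, using common time slots \cite{HL13,KLE}.

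To our knowledge, two things have been missing. One is a superlinear lower bound that applies to all protocols, rather than to one family of rules. The other is a maximally stable asynchronous carrier-sense protocol whose delay exponent does not depend on the graph. We provide both, and the two exponents match.

\subsection{Mathematical model}\label{S1.2}

Let $G$ be a connected graph on $n\ge2$ nodes, and let $\cX\subset\{0,1\}^n$ be its set of independent sets. We use the packet model of \cite{BBvL14}.

\begin{definition}[{\bf Queues and ticks}]
Packets arrive at node $i$ according to a Poisson process of rate $\rho_i$, and $Q_i(t)$ is the number present. Node $i$ is \emph{active} if $X_i(t)=1$ and \emph{inactive} if $X_i(t)=0$, and $X(t)\in\cX$ at all times. Each node has a Poisson clock of rate $1$, whose points are its \emph{ticks}. A tick of an active node removes one packet from its queue, if there is one. All these Poisson processes are independent. The \emph{carrier signal} $Y_i(t)$ equals $1$ if a neighbor of $i$ is active, and $0$ otherwise.
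\end{definition}

Thus transmission times are exponential with mean $1$. As in \cite{BBvL14,SS12}, a node may be active while its queue is empty.

\begin{definition}[{\bf Protocol}]\label{def:protocol}
A \emph{protocol} gives node $i$ a local state $S_i$ in a countable set. This state records $Q_i$, $X_i$ and any other memory. It jumps at arrivals, at ticks and spontaneously, with probabilities and rates that depend only on $i$, $S_i$ and $Y_i$. It may also be updated when $Y_i$ changes, without changing $X_i$ or $Q_i$. A node can become active only when $Y_i=0$. The network starts from a deterministic state, and we assume that there are no explosions.

We speak of a \emph{$\kappa$-protocol} if the rate of spontaneous jumps of an \emph{active} node is at most $\kappa$.
\end{definition}

The last condition says that a transmitting node can measure time only by counting events that occur at a bounded rate. Rates of inactive nodes, including activation rates, may be arbitrarily large. The class contains all CSMA rules in which activation and release depend on the node's own queue, monotonically or not. Among them is the packet version of the model in \cite{BdHNS20}. It also contains rules with back-off stages, counters or learning.

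\begin{definition}[{\bf Load and mean backlog}]
For $\eps\in(0,1)$ put $\mathcal C_\eps=(1-\eps)\,\mathrm{conv}(\cX)$. The \emph{mean backlog} is
\[
\cD=\limsup_{t\to\infty}\frac1t\int_0^t\sum_i\E[Q_i(s)]\,ds .
\]
A protocol is \emph{stable} at $\rho$ if $\cD<\infty$. It is \emph{maximally stable} if it is stable at every $\rho\in\bigcup_\eps\mathcal C_\eps$.
\end{definition}

\subsection{Main theorems}\label{S1.3}

In the first two theorems $G$ is complete bipartite with sides $U$ and $V$, where $m=|U|\ge|V|\ge1$ and $m\ge2$. The nodes of $U$ have load $\rho_U$ and those of $V$ have load $\rho_V$, with
\begin{equation}\label{loads}
\rho_U+\rho_V=1-\eps,\qquad \rho_U,\rho_V\ge a
\end{equation}
for a fixed $a>0$.

\begin{theorem}[{\bf Lower bound for all protocols}]\label{thm:lower}
For all $m,a,\kappa$ there are $c,\eps_0>0$ such that, for $\eps\le\eps_0$, every $\kappa$-protocol satisfies
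\[
\cD\ge c\,\eps^{-(2-2/m)} .
\]
The protocol may depend on the graph and on the load.
\end{theorem}

\begin{theorem}[{\bf Sharpness on complete bipartite graphs}]\label{thm:bip}
For all $m,a$ there are $C,\eps_0>0$ such that, for $\eps\le\eps_0$ and every load as in \eqref{loads}, some $0$-protocol satisfies $\cD\le C\eps^{-(2-2/m)}$.
\end{theorem}

Now let $G$ be arbitrary. Label its nodes $1,\dots,n$ so that each $i\ge2$ has a neighbor with a smaller label, for instance in breadth-first order. Let $p(i)$ be the smallest label among the neighbors of $i$. The next theorem is our main result.

\begin{theorem}[{\bf Arbitrary graphs and unknown load}]\label{thm:main}
There is a $0$-protocol, in which node $i$ knows only $n$, $i$ and $p(i)$, and there is a constant $C$ depending only on $n$, with the following property. For every connected graph on $n$ nodes, every $\eps\in(0,1)$, every $\rho\in\mathcal C_\eps$ and all initial queue lengths,
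\[
\cD\le C\,\eps^{-2}\log^2(2/\eps).
\]
In particular, the protocol is maximally stable.
\end{theorem}

Fix $\kappa\geq0$. Define the \emph{delay exponent} of $G$ as the infimum of those $\delta$ for which there is a $C$ such that every $\rho\in\mathcal C_\eps$, $\eps\in(0,1)$, admits a $\kappa$-protocol with $\cD\le C\eps^{-\delta}$. Theorems~\ref{thm:lower} and \ref{thm:main} give the following.

\begin{corollary}[{\bf Optimal delay exponent}]
The supremum of the delay exponent over all connected graphs equals $2$. The supremum over stars is already $2$.
\end{corollary}

\subsection{Discussion and outline}\label{S1.4}

{\bf Theorems.}
Linear growth of the delay is impossible as soon as a node has three neighbors that hear only that node. On the other hand, exponential delays and graph-dependent exponents are features of particular rules. The quadratic rate that \cite{SBB13} found for specific rules is the true worst-case limit of the whole class. On each fixed complete bipartite graph it can be beaten, by exactly $2/m$ in the exponent.

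\medskip\noindent{\bf Interpretation of the exponent.}
Suppose that the two sides take turns of length about $P$. The nodes of the active side hear nothing, so each must judge from its own counts when the turn is over. Their estimates are spread over a window of length $\sqrt P$, and within that window they must all be off together. If they reactivate at rate $\nu$, this takes the crossover time $\nu^{m-1}$ of \cite{BdHNS20}. The best choice is $\nu^{m-1}\approx\sqrt P$, and each node then idles for a time $\sqrt P/\nu$ per turn. This loss must not exceed $\eps P$, which forces $P\gtrsim\eps^{-(2-2/m)}$.

\medskip\noindent{\bf Proofs.}
The lower bound rests on an anti-concentration estimate for the moments at which an isolated node is idle. The protocol of Theorem~\ref{thm:main} works in frames whose length is proportional to the backlog, and uses three ideas.
\begin{itemize}
\item[(i)] The nodes run the queue-based Glauber dynamics of \cite{RSS09,SS12} with \emph{bounded} weights, which avoids its metastability. One after another they lock or withdraw, according to their own observed activity. This is a form of decimation \cite{JVV86,MRS07}. With very high probability it yields a schedule of nearly maximal weight.
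\item[(ii)] A small \emph{fixed} relative error in the weight costs no capacity at all (Lemma~\ref{lem:norm}). This is close in spirit to the sensitivity bound for MaxWeight of Sharifnassab, Tsitsiklis and Golestani \cite{STG}. We give a direct proof by constructing a norm.
\item[(iii)] Frames are announced through the carrier signal, as in the beeping model \cite{CK10}. A node starts far fewer transmissions than it had to hear beforehand. Hence false announcements die out.
\end{itemize}

\noindent{\bf Scope.}
The protocol of Theorem~\ref{thm:main} needs counters and the labels described above. It signals the start and length of each frame, and one further bit per frame. No queue length is transmitted, and no node solves an optimization problem. The constant $C$ is enormous, so the result concerns exponents and is not a practical design. For the dependence on $n$, see the hardness results in \cite{STT11}.

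The bound on the jump rate in Definition~\ref{def:protocol} cannot be dropped: with a common exact clock and known load, a periodic schedule gives $\cD=O(1/\eps)$. For this reason we count packets. The workload in \cite{BdHNS20} drains at constant speed, and a node with memory could use it as an exact clock. On the other hand, the proof of Theorem~\ref{thm:lower} uses the definition of a protocol only for the nodes of $U$, and only while $V$ is silent. So the theorem remains true if transmissions carry arbitrary messages to neighbors.

\medskip\noindent{\bf Open problems.}
We do not know the delay exponent of a general fixed graph, nor whether the logarithm or the labels in Theorem~\ref{thm:main} can be removed. Rates that depend on the queues of neighbors, as suggested in \cite{BdHNS20}, lie outside our class. Theorem~\ref{thm:lower} shows that some additional resource of this kind is needed for linear delay.

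\medskip\noindent{\bf Outline.}
Sections~\ref{S2} and \ref{S3} prove Theorems~\ref{thm:lower} and \ref{thm:bip}. Section~\ref{S4} defines the general protocol and states two estimates for its frames, which are proved in Appendices~\ref{APP.a} and \ref{APP.b}. Section~\ref{S5} derives Theorem~\ref{thm:main} from them. The letters $c,C$ denote positive constants that may change from line to line and never depend on $\eps$.

\section{Lower bound on complete bipartite graphs}\label{S2}

In this section we prove Theorem~\ref{thm:lower}. Constants depend on $m,a,\kappa$. Here and in Section~\ref{S3},
\[
\gamma=\frac{m-2}{2(m-1)}\in[0,\tfrac12),\qquad\text{so that}\qquad \frac1{1-\gamma}=2-\frac2m .
\]

\subsection{Joint pauses of isolated nodes}

A node is \emph{isolated} if it evolves with $Y\equiv0$. Its idle time is $J(t)=\int_0^t(1-X(s))\,ds$. The jump rate of an active node is at most $\Lambda=2+\kappa$.

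\begin{lemma}[{\bf Pauses cannot be timed}]\label{lem:smear}
For an isolated node with any initial state, and for $0<\ell\le t/2$,
\[
\PP\big(X(t)=0,\ J(t)\le\ell\big)\le C\ell/\sqrt t .
\]
\end{lemma}

\begin{proof}
Add fictitious jumps so that the jump rate is exactly $\Lambda$ in every active state. Condition on the jump chain and on the holding times in inactive states. The holding times in active states are then i.i.d.\ exponential with rate $\Lambda$. Let $G_k$ be the sum of the first $k$ of them. Let $s_k\le\infty$ be the total inactive time before the $(k+1)$-st of them, and put $s_{-1}=0$.

The node is inactive at time $t$ precisely when $t-G_k\in[s_{k-1},s_k)$ for some $k\ge0$, and then $J(t)=t-G_k$. The event in the lemma therefore requires $t-G_k\in[s_{k-1},s_k)\cap[0,\ell]$ for some $k\ge1$. These intervals have total length at most $\ell$. At any $y\ge t/2$ the density of $G_k$ is $\Lambda\,\PP(\mathrm{Poisson}(\Lambda y)=k-1)\le\sqrt{2\Lambda/t}$. Summing over $k$ gives the claim.
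\end{proof}

Put $f(L)=\min\{L,L^\gamma\}$.

\begin{lemma}[{\bf Cost of a joint pause}]\label{lem:joint}
Consider $m$ independent isolated nodes with any initial states. Let $L>0$, $\delta\in(0,\frac12]$ and $\ell=\delta f(L)$. With probability at least $1-C\delta$, there is no time $t\ge L$ at which all nodes are inactive and all have idle time at most $\ell$.
\end{lemma}

\begin{proof}
Put $p_u(t)=\PP(X_u(t)=0,\,J_u(t)\le\ell)$. Then $\int_0^\infty p_u(t)\,dt\le\ell$, and $p_u(t)\le C\ell/\sqrt L$ for $t\ge L$ by Lemma~\ref{lem:smear}. If a time as in the statement exists, then either $L$ is such a time, or the first such time is a moment at which a node deactivates. Deactivations occur at rate at most $\Lambda$. By independence, the probability is at most
\[
\prod_up_u(L)+\Lambda\sum_u\int_L^\infty\prod_{u'\ne u}p_{u'}(t)\,dt
\le\Big(\frac{C\ell}{\sqrt L}\Big)^m+\Lambda m\,\ell\Big(\frac{C\ell}{\sqrt L}\Big)^{m-2}.
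\]
Since $f(L)\le\sqrt L$ and $f(L)^{m-1}\le L^{(m-2)/2}$, this is at most $C\delta$.
\end{proof}

\subsection{Idle time and backlog}

A \emph{gap} is a maximal time interval in which all nodes of $V$ are inactive. During a gap the nodes of $U$ behave as independent isolated nodes. The gap can end only when all of them are inactive.

\begin{lemma}[{\bf Idle time in a gap}]\label{lem:gap}
Let $\tau\le\infty$ be the length of a gap, and let $I$ be the total idle time of the nodes of $U$ in it. If $M\ge1$ is a power of $2$, then, conditionally on the history up to the start of the gap,
\[
\E[\tau\wedge M]\le CM^{1-\gamma}\,\E[I;\,\tau\le M]+2M\,\PP(\tau>M).
\]
\end{lemma}

\begin{proof}
Let $L$ range over the numbers $2^j\le M/4$ with $j\in\mathbb Z$. If $\tau\le M$, then $\tau\in(2L,4L]$ for exactly one such $L$. Call the gap \emph{cheap} if $\tau\le M$ and $I\le\delta f(L)$ for this $L$. Apply Lemma~\ref{lem:joint} from time $L$ into the gap onwards. This gives
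\[
\PP\big(\tau\in(2L,4L],\ \text{cheap}\big)\le C\delta\,\PP(\tau>L).
\]
Multiplying by $4L$ and summing over $L$, we get $\E[\tau;\text{cheap}]\le 8C\delta\,\E[\tau\wedge M]$. Fix $\delta$ so that $8C\delta\le\frac12$. A gap with $\tau\le M$ that is not cheap has $I>\delta f(L)\ge\frac\delta4\tau M^{\gamma-1}$. Hence
\[
\E[\tau\wedge M]\le\tfrac12\E[\tau\wedge M]+\tfrac4\delta M^{1-\gamma}\,\E[I;\,\tau\le M]+M\,\PP(\tau>M),
\]
and the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
We may assume that $\cD<\infty$. Since $\E[Q_i(s)]\ge\E[Q_i(t)]-(t-s)$ for $s\le t$, this implies $\E[Q_i(t)]=o(t)$. So the expected active time of node $i$ in $[0,t]$ is at least $\rho_it-o(t)$. There are two consequences.
\begin{itemize}
\item The expected time spent in gaps during $[0,t]$ is at least $\rho_Ut-o(t)$.
\item The total idle time $I(t)$ of the nodes of $U$ within gaps during $[0,t]$ satisfies $\E[I(t)]\le m\eps t+o(t)$.
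\end{itemize}

Let $A(t)$ be the measure of the set of $s\in[M/2,t]$ such that $V$ is silent throughout $[s-M/2,s]$. Fix $v\in V$. For such $s$, the queue $Q_v(s)$ is at least the number of arrivals at $v$ in $[s-M/2,s]$. By the inequalities of Markov and Chebyshev, a given $s$ lies in this set with probability at most $(4\E[Q_v(s)]+8)/(\rho_VM)$. Therefore $\limsup_{t\to\infty}\E[A(t)]/t\le C(\cD+1)/M$.

Sum Lemma~\ref{lem:gap} over the gaps that begin in $[0,t]$. Each of these with $\tau>M$ contributes at least $M/2$ to $A(t+M)$. Moreover, all time in $[0,t]$ that lies more than $M$ into a gap is counted in $A(t)$. Thus
\[
\rho_Ut-o(t)\le CM^{1-\gamma}\,\E[I(t+M)]+5\,\E[A(t+M)] .
\]
Dividing by $t$, we find $a\le CM^{1-\gamma}\eps+C(\cD+1)/M$. Let $M$ be the largest power of $2$ for which the first term is at most $a/2$. Then $\cD+1\ge cM\ge c\,\eps^{-1/(1-\gamma)}$.
\end{proof}

\section{Upper bound on complete bipartite graphs}\label{S3}

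In this section we prove Theorem~\ref{thm:bip}. Constants depend on $m$ and $a$. Let $P$ be large, put $\nu=P^{1/(2m-2)}$, and let $b_U,b_V\in[1,2P]$. The values of $P,b_U,b_V$ are chosen below.

\begin{definition}[{\bf Burst protocol}]
An inactive node with $Y_i=0$ activates at rate $\nu$. A node becomes \emph{armed} whenever it senses an active neighbor. When an armed node activates, it becomes unarmed and stays active for a \emph{burst} of $\lfloor b\rfloor+\mathrm{Bernoulli}(b-\lfloor b\rfloor)$ ticks, where $b$ is the parameter of its side. When an unarmed node activates, it stays active for one tick.
\end{definition}

A \emph{turn} of one side runs from its first activation until the next activation on the other side. At the start of a turn one node begins its burst and all other nodes are armed. We start the network at the beginning of a turn of $U$. The lengths of the turns are then independent, and their laws depend only on the side.

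\begin{lemma}[{\bf Length of a turn}]\label{lem:turn}
Let $\tau$ be the length of a turn of a side with parameter $b$, and let $J_u$ be the idle time during this turn of a node $u$ on that side. Then
\[
\|\tau-b\|_2\le C\sqrt P,\qquad \|J_u\|_2\le C\sqrt P,\qquad \E[J_u]\le CP^\gamma .
\]
\end{lemma}

\begin{proof}
Let $T_u$ be the time at which the burst of $u$ would end if the other side stayed silent. Then $\|T_u-b\|_2\le C\sqrt P$. The turn lasts at least until the burst that opened it has ended.

After time $\max_uT_u$, the turn ends within any unit of time with conditional probability at least $c\nu^{-(m-1)}=c/\sqrt P$. Indeed, if some node is active, then a deactivation occurs within time $\frac12$ with probability at least $c$, and it leaves at most $m-1$ nodes active. Each following event is a further deactivation with probability at least $1/(2m\nu)$. Once all nodes are off, the other side activates first with probability at least $1/(m+1)$. These events take a total time of at most $\frac12$ with conditional probability at least $c$. This proves the first bound.

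The second bound holds because $J_u$ is at most the first back-off time of $u$ plus $(\tau-T_u)^+$. Finally, $u$ is never blocked during the turn, so its expected number of activations after the turn has started is $\nu\,\E[J_u]$. This is at most $2+\E[(\tau-T_u)^+]\le C\sqrt P$, and $\sqrt P/\nu=P^\gamma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bip}]
The mean length of a turn is continuous in $b$. By Lemma~\ref{lem:turn}, for large $P$ we can choose $b_U$ and $b_V$ so that the two means are $(\rho_U+\eps/2)P$ and $(\rho_V+\eps/2)P$. A \emph{cycle}, which consists of one turn of each side, then has mean length $P$.

Fix a node. Let $A$ be its number of arrivals in a cycle, and let $\xi$ be $A$ minus the number of ticks at which it is active. Then $\E[\xi]\le-\eps P/2+CP^\gamma$. Take $P=C_1\eps^{-1/(1-\gamma)}$ with $C_1$ large, so that $\E[\xi]\le-\eps P/4$. Note that $\eps P=O(\sqrt P)$. The compensated arrival and tick counts have variance $O(P)$. With Lemma~\ref{lem:turn} this gives $\E[\xi^2]\le CP$ and $\E[((A-2P)^+)^2]\le CP$.

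Let $Q$ and $Q'$ be the queue lengths at the beginning and at the end of the cycle. Then $Q'\le\max\{Q+\xi,A\}$. For $Z=(Q-2P)^+$ and $Z'=(Q'-2P)^+$ we obtain
\[
\E[Z'^2-Z^2\mid Z]\le-\tfrac12\eps PZ+CP .
\]
The conditional expectation of the integral of the queue length over the cycle is at most $CP(Z+P)$. Adding $2C/\eps$ times the last display bounds the sum of the two by $C(P^2+P/\eps)\le CP^2$. Now sum over the cycles that begin in $[0,t]$, whose expected number is $t/P+O(1)$ as $t\to\infty$. The terms $Z'^2-Z^2$ telescope, and we get $\cD\le CP$.
\end{proof}

\section{A protocol for arbitrary graphs}\label{S4}

Section~\ref{S4.1} defines the protocol of Theorem~\ref{thm:main}. Section~\ref{S4.2} describes what happens in one frame, and Section~\ref{S4.3} constructs the norm that measures progress. From now on $|\cdot|$ is the Euclidean norm, and
\[
\phi(y)=\max_{x\in\cX}y\cdot x .
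\]

\subsection{Definition of the protocol}\label{S4.1}

Node $1$ is the \emph{root} and the other nodes are \emph{followers}. The protocol has two parameters $K\geq1$ and $k_0\geq2$, which are fixed in Section~\ref{S5} as functions of $n$. Put $\Gamma=(12n)^{n+2}$. To each integer $k\ge k_0$, called a \emph{level}, we attach the integers
\[
R=R_k=\Gamma^k,\qquad F=F_k=R^2,\qquad H=R/\Gamma,\qquad M_i=R/(4n)^i\quad(1\le i\le n).
\]

\begin{definition}[{\bf Script at level $k$}]
A node $i$ that runs the script keeps a \emph{position}, which increases by one at each of its ticks. It acts only at ticks. It is inactive except as stated below, and it omits any transmission that is due to begin while $Y_i=1$. There are four stages.
\begin{enumerate}
\item \emph{Announcement} (positions $0$ to $3nR$). From position $3(i-1)R$ the node is active for $R$ ticks. We call this its \emph{tone}. It then makes $M_i$ \emph{beeps}, each of which consists of one tick off followed by one tick on.
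\item \emph{Report} ($n$ slots of $H$ positions each). At the start the node records $w_i=Q_i/F$, and it raises a \emph{flag} if $w_i>K$. It also raises the flag if $Y_i=1$ at one of its ticks in the first $n-i$ slots. A follower whose flag is raised is active during the middle third of slot $n-i+1$.
\item \emph{Selection} ($n$ slots of $H$ positions each). At each tick with $Y_i=0$, the node sets $X_i=1$ with probability $e^{w_i}/(1+e^{w_i})$, and $X_i=0$ otherwise. It counts how many of its ticks in the middle third of slot $i$ leave it active. If more than half of them do, it \emph{locks}, by replacing $w_i$ with $+\infty$. Otherwise it \emph{withdraws}, by replacing $w_i$ with $-\infty$.
\item \emph{Hold}. The node keeps $X_i$ unchanged until position $F$. It then sets $X_i=0$, and the script ends.
\end{enumerate}
Stages 1--3 form the \emph{control part}, which ends before position $4nR$.
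\end{definition}

\begin{definition}[{\bf Root}]
The root runs consecutive \emph{frames}. A frame of level $k$ consists of the script, a silent \emph{guard} of $kR$ ticks, and a silent \emph{pause} of $Z$ ticks. Here $Z$ is drawn independently for each frame, with $\PP(Z\ge t)=t^{-6}$ for $t=1,2,\dots$ The next frame has level $k+1$ if the root raised its flag, and level $\max\{k-1,k_0\}$ otherwise.
\end{definition}

\begin{definition}[{\bf Followers}]
Outside scripts, follower $i$ is inactive and is in one of three modes. It enters the first mode when a script ends.
\begin{itemize}
\item \emph{Listening.} It waits until $Y_i$ switches from $0$ to $1$, and then starts timing.
\item \emph{Timing.} It counts its ticks, $\ell$ say, until $Y_i$ returns to $0$. If $\ell<R_{k_0}/2$, it returns to listening. Otherwise it starts a test at the level $k$ for which $R_k/2\le\ell<R_{k+1}/2$.
\item \emph{Testing.} It counts its ticks, $t$, and the switches of $Y_i$ from $0$ to $1$, $z$. As soon as $z<t/4-k^2$, the test fails and the node returns to listening. If $z$ first reaches the \emph{threshold} $M_{i-1}$, the node enters the script of level $k$ at position $(3p(i)-2)R+t$.
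\end{itemize}
\end{definition}

Position $(3p(i)-2)R$ is where the tone of $p(i)$ ends. For large $k_0$ a successful test has $t\le4M_{i-1}+4k^2\le R$, so a follower enters the script before its own tone is due. All activations occur in control parts, and node $i$ activates at most
\begin{equation}\label{budget}
2+M_i+nH\le2M_i\le R
\end{equation}
times per script. For a follower, $2M_i$ is $1/(2n)$ times the threshold that launched the script.

The network is \emph{clean} when the root begins a frame while all followers are listening. Its state is then described by the queue vector $q$ and the level $k$. At time $0$ the network is clean, at level $k_0$.

\subsection{Behavior of a frame}\label{S4.2}

In the next two propositions $K\ge1$ and $\bar v\ge1$ are fixed. The constants depend only on $n,K,\bar v$, and in particular not on $k_0$. We assume that $k_0$ is large enough in terms of $n,K,\bar v$.

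\begin{proposition}[{\bf Typical frame}]\label{prop:frame}
Start from a clean state $(q,k)$. Let $q'$ be the queue vector at the end of the guard, and let $k'$ be the next level. There is an event $\cS$, determined by the end of the guard, with $\PP(\cS^c)\le e^{-ck^2}$, on which the following hold.
\begin{itemize}
\item[(a)] At the end of the guard all followers are listening. The elapsed time, and the number of ticks of each node, are less than $2F$. Node $i$ has had at most $\rho_iF+CkR<2F$ arrivals.
\item[(b)] If $\max_iq_i\ge2KF$, then $k'=k+1$. If $\max_iq_i\le KF/2$, then $k'=\max\{k-1,k_0\}$.
\item[(c)] If $\max_iq_i\le\bar vF$, then there is an $x\in\cX$ with $q'\cdot x\ge\phi(q')-4nF$ such that every node with $x_i=1$ has been active at no fewer than $F-4nR$ ticks.
\end{itemize}
\end{proposition}

\begin{proposition}[{\bf Recovery from errors}]\label{prop:recover}
Start from a clean state of level $k$. Let $T$ be the time until the network is next clean, and let $\Xi$ be the total number of ticks and arrivals during this time. Then $\E[T^4]+\E[\Xi^4]\le F^C$.
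\end{proposition}

\subsection{Schedules of nearly maximal weight}\label{S4.3}

The error $4nF$ in Proposition~\ref{prop:frame}(c) will be a fixed fraction of $|q'|$. The usual quadratic Lyapunov function would then prove stability only on a fraction of the capacity region. We use a different norm. At each point it has a subgradient for which every nearly optimal schedule is exactly optimal.

\begin{lemma}[{\bf Adapted norm}]\label{lem:norm}
There are a constant $\theta>0$, depending only on $n$, and a norm $\Psi$ on $\R^n$ with $|q|\le\Psi(q)\le2|q|$, with the following property. For every nonzero $q\in\R_+^n$ there is a $y\in\R_+^n$ with $1\le|y|\le2$ such that
\begin{itemize}
\item[(i)] $y\cdot q=\Psi(q)$, and $y\cdot z\le\Psi(z)$ for all $z\in\R^n$;
\item[(ii)] $y_i=0$ whenever $q_i\le\theta|q|$;
\item[(iii)] $y\cdot x=\phi(y)$ for every $x\in\cX$ with $q\cdot x\ge\phi(q)-\theta|q|$.
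\end{itemize}
\end{lemma}

\begin{proof}
Let $\mathcal H=\{x-x'\colon x,x'\in\cX,\ x\ne x'\}$. This set contains the unit vectors, and $|h|\le\sqrt n$ for $h\in\mathcal H$. Let $\mathcal L$ be the finite family of all intersections of hyperplanes $h^\perp$ with $h\in\mathcal H$, including $\R^n$ itself. Write $\Pi_L$ for the orthogonal projection onto $L$. Let $\sigma$ be the smallest nonzero value of $|\Pi_Lh|$, over $L\in\mathcal L$, $h\in\mathcal H$ and all graphs on $n$ nodes. Put
\[
\mu=2\Big(1+\frac{1+\sqrt n}{\sigma}\Big),\qquad\theta=\tfrac12\mu^{-n},\qquad t_0=0,\qquad t_d=\theta\mu^d\quad(1\le d\le n),
\]
and define
\[
\Psi(q)=\max_{L\in\mathcal L}\frac{|\Pi_Lq|}{\sqrt{1-t_{\mathrm{codim}\,L}^2}} .
\]
This is a norm, and it satisfies the stated bounds because $t_d\le\frac12$.

Assume that $|q|=1$. Let $L$ attain the maximum, let $d$ be its codimension, and put $p=\Pi_Lq$. Since $\Psi(q)\ge1$, we have $d<n$ and $|q-p|\le t_d$. The vector $y=p/(|p|\sqrt{1-t_d^2})$ satisfies (i) and $1\le|y|\le2$. We claim that, for $h\in\mathcal H$,
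\begin{equation}\label{snap}
h\cdot p>0\quad\Longrightarrow\quad h\cdot q>\theta .
\end{equation}
Suppose that $h\cdot p>0$ and $h\cdot q\le\theta$. Then $\Pi_Lh\ne0$ and $h\cdot p\le\theta+\sqrt n\,t_d$. The subspace $L'=L\cap h^\perp$ has codimension $d+1$, and the distance from $p$ to $L'$ is $h\cdot p/|\Pi_Lh|$. With $t=t_{d+1}$, the distance from $q$ to $L'$ is therefore at most
\[
t_d+(\theta+\sqrt n\,t_d)/\sigma\le t/2 .
\]
Hence the square of the term for $L'$ in the maximum is at least $(1-t^2/4)/(1-t^2)$. Since $t_d\le t/2$, the square of the term for $L$ is at most $1/(1-t^2/4)$, which is strictly smaller. This contradiction proves \eqref{snap}.

Taking $h=-e_i$ in \eqref{snap} shows that $y\ge0$, and taking $h=e_i$ gives (ii). If $y\cdot x'>y\cdot x$ for some $x'\in\cX$, then $h=x'-x$ gives $q\cdot x<\phi(q)-\theta$. This proves (iii).
\end{proof}

\section{Mean backlog on arbitrary graphs}\label{S5}

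In this section we prove Theorem~\ref{thm:main}. Let $\rho\in\mathcal C_\eps$. We fix the following constants, in this order:
\begin{gather*}
C_0=4\sqrt n,\qquad \underline v=C_0+8n/\theta,\qquad\alpha=\underline v+C_0+1,\qquad K=2\alpha\Gamma^2+2,\\
\beta=\Gamma^2(4\sqrt nK+2C_0+1),\qquad\bar v=\beta+C_0+1 .
\end{gather*}
The constant $k_0$ is chosen last, large enough in terms of $n$. For a clean state $(q,k)$ put
\[
v=\Psi(q)/F,\qquad W=W(q,k)=\max\{\Psi(q),\ 2\Psi(q)-\beta F,\ \alpha F\}.
\]
The second and third terms penalize a level that is too low or too high. Call the state \emph{small} if $k=k_0$ and $v\le K/2$. There are finitely many small states.

\subsection{Drift over a typical frame}

\begin{lemma}[{\bf Drift on $\cS$}]\label{lem:drift}
Let $(q,k)$ be a clean state that is not small. On the event $\cS$, the value $W'=W(q',k')$ satisfies
\[
W'\le\begin{cases}W-\eps F/\sqrt n+CkR,&\text{if }v\in[\underline v,\bar v],\\ W-F,&\text{otherwise.}\end{cases}
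\]
\end{lemma}

\begin{proof}
Write $\Psi=\Psi(q)$, $\Psi'=\Psi(q')$ and $F'=F_{k'}$. By Proposition~\ref{prop:frame}(a), $|\Psi'-\Psi|\le C_0F$. Also $\Psi/(2\sqrt n)\le\max_iq_i\le\Psi$. We bound the three terms of $W'$ in turn.

\emph{First term.} If $v<\underline v$, then $\Psi'\le\alpha F-F$. If $v>\bar v$, then $\Psi'\le2\Psi-\beta F-F$. Now let $v\in[\underline v,\bar v]$. Then
\[
\theta|q'|\ge\theta(\underline v-C_0)F/2=4nF .
\]
Take $y$ from Lemma~\ref{lem:norm}, applied at $q'$, and take $x$ from Proposition~\ref{prop:frame}(c). By part (iii) of the lemma, $y\cdot x=\phi(y)$. If $y_i>0$, then $q_i'>4nF$ by part (ii). This exceeds the number of arrivals, so queue $i$ was never empty, and $q_i'-q_i\le(\rho_i-x_i)F+CkR$. Moreover, $y\cdot\rho\le(1-\eps)\phi(y)$ and $\phi(y)\ge\max_iy_i\ge1/\sqrt n$. By part (i),
\[
\Psi'=y\cdot q'\le\Psi+y\cdot(q'-q)\le\Psi-\eps F/\sqrt n+CkR .
\]

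\emph{Second term.} If $v\ge4\sqrt nK$, then $F'=\Gamma^2F$ by Proposition~\ref{prop:frame}(b), and so $2\Psi'-\beta F'\le2\Psi-\beta F-F$. Otherwise we use $F'\ge F/\Gamma^2$, which gives
\[
2\Psi'-\beta F'\le2\Psi-(4\sqrt nK+1)F\le\Psi-F .
\]

\emph{Third term.} If $v\le K/2$, then $k>k_0$ and $F'=F/\Gamma^2$, so $\alpha F'\le\alpha F-F$. Otherwise $\alpha F'\le\alpha\Gamma^2F=(K/2-1)F\le\Psi-F$.
\end{proof}

\subsection{Drift between clean states}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Call the interval between two consecutive clean moments a \emph{step}. Consider a step that starts from $(q,k)$, and let $W^+$ be the value of $W$ at its end. Put $D=\eps^{-2}\log^2(2/\eps)$. We first show that
\begin{equation}\label{step}
\E[(W^+)^2]-W^2\le-c\,\eps FW+C\eps DF .
\end{equation}

On $\cS$ the step is a single frame. There $W^+\le W'+4A$, where $A$ is the number of arrivals during the pause. This number is independent of what happened before, and $\E[A^2]\le C$. Also $W'\le CW$. Hence the pause contributes at most $CW$ to the left-hand side of \eqref{step}.

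On $\cS^c$ we have $W^+\le W+C\Xi$. This is because each of the two values of $F$ involved is at most $\Gamma^2$ times the number of ticks of the root during the step. By Cauchy--Schwarz and Propositions~\ref{prop:frame} and \ref{prop:recover},
\begin{equation}\label{bad}
\E[T^2+\Xi^2;\,\cS^c]\le F^Ce^{-ck^2}\le C .
\end{equation}
So $\cS^c$ also contributes at most $CW$. Up to this point no constant depends on $k_0$.

Suppose that the state is not small. If $v\notin[\underline v,\bar v]$, then Lemma~\ref{lem:drift} bounds the left-hand side of \eqref{step} by $-FW/2+CW$. This is at most $-FW/4$ when $k_0$ is large, and we now fix such a $k_0$. If $v\in[\underline v,\bar v]$, then $\alpha F\le W\le2\bar vF$, and the lemma gives the bound $-c\,\eps FW+CkRF$. Since $kR\le\sqrt F\log F$, for every $\eta>0$ we have
\[
kR\le\eta\,\eps F+C_\eta\,\eps D .
\]
Taking $\eta$ small yields \eqref{step}. For the finitely many small states, \eqref{step} holds after enlarging $C$, because $\eps D\ge\log^22$.

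By Proposition~\ref{prop:frame}(a) and \eqref{bad}, $\E[T^2+\Xi^2]\le CF^2$. Hence the expected integral of $\sum_iQ_i$ over the step is at most $\E[T(\sqrt n|q|+\Xi)]\le CFW$. Combining this with \eqref{step}, we find a constant $C_1$ such that
\[
\E\Big[\int_{\text{step}}\sum_iQ_i(s)\,ds+\frac{C_1}{\eps}\big((W^+)^2-W^2\big)\Big]\le CDF .
\]
Sum this over the steps that begin in $[0,t]$. A completed step contains at least $F$ ticks of the root. The step in progress at time $t$, unless it is the first, has $F$ at most $\Gamma^2$ times the number of ticks of the root in the step before. So the expected sum of the values of $F$ is at most $F_{k_0}+(1+\Gamma^2)t$. The terms in $W$ telescope, and therefore
\[
\int_0^t\sum_i\E[Q_i(s)]\,ds\le\frac{C_1}{\eps}\,W(Q(0),k_0)^2+CD(t+1).
\]
Dividing by $t$ and letting $t\to\infty$ gives $\cD\le CD$.
\end{proof}

\appendix

\section{Appendix: a typical frame}\label{APP.a}

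The aim of this appendix is to prove Proposition~\ref{prop:frame}. We use the following event, here and in Appendix~\ref{APP.b}.

\begin{definition}[{\bf Regular clocks}]
Let $\cE_j$ be the event that, for every node and every subinterval of $[0,F_j^{10}]$, of length $u$ say, the numbers of ticks and of arrivals in the subinterval differ from their means by at most $(j\sqrt u+j^2)/100$.
\end{definition}

Apply Bernstein's inequality to the $e^{O(j)}$ intervals with integer endpoints, and use monotonicity for the other intervals. This gives $\PP(\cE_j^c)\le e^{-cj^2}$ for large $j$. On $\cE_j$, the number of ticks of a node in such an interval of length $u$ lies between
\begin{equation}\label{ticks}
0.9\,u-j^2/10\qquad\text{and}\qquad1.1\,u+j^2/10 .
\end{equation}

We show that (a)--(c) hold on $\cE_k$, apart from an event of probability $O(e^{-cH})$. These statements depend only on the history up to the end of the guard, so we may then let $\cS$ be the event that they hold. Note that $k\sqrt R=o(H)$ as $k\to\infty$.

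\subsection{Announcement and report}

We claim, by induction on $j=1,\dots,n$, that the following hold on $\cE_k$.
\begin{itemize}
\item The tones and beeps of nodes $1,\dots,j$ take place one node at a time, and none is omitted.
\item Each follower with $p(i)\le j$ enters the script of level $k$ during the beeps of $p(i)$. From then on its position at time $s\le5nR$ is $s+O(k\sqrt R)$.
\item The other followers have heard nothing when node $j$ finishes its beeps.
\end{itemize}
The tone and beeps of node $j$ occupy positions between $3(j-1)R$ and $(3j-1)R$. So by the induction hypothesis no other node transmits during that period.

A follower $i$ with $p(i)=j$ measures $\ell=R+O(k\sqrt R)$, and therefore starts a test at level $k$. By \eqref{ticks}, at time $u$ after the end of the tone it has $t\le1.1u+k^2/10$. As long as the beeps last, it also has $z\ge0.45u-k^2/20$. Hence $z\ge t/4-k^2$, and the test does not fail. It succeeds because $M_j\ge M_{i-1}$. The position of $i$ is counted from the end of the tone of $j$, so it agrees with that of $j$ up to $O(k\sqrt R)$. This completes the induction.

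Every node reaches position $F$ at a time that differs from $F$ by at most $kR/50$. The guard ends at a time between $F+kR/2$ and $F+2kR$. No node activates after the control parts, so a follower that has finished its script remains in listening mode. This gives (a).

The slots of different nodes are aligned up to $o(H)$. Hence the only transmissions that a node hears during its listening slots are reports. A report by node $i$ is never blocked, and it is heard by $p(i)$, whose own slot comes later. So the root raises its flag if and only if $w_i>K$ for some $i$. Since $|Fw_i-q_i|=O(R)$, this gives (b).

\subsection{Selection}

Assume that $\max_iq_i\le\bar vF$. The recorded weights $w_i$ then lie in $[0,\bar v+1]$. Condition on them, and let $\pi$ be the probability measure on $\cX$ with $\pi(x)$ proportional to $e^{w\cdot x}$. Put $x_i=1$ if node $i$ locks and $x_i=0$ if it withdraws. Say that this decision is \emph{in force} once $X_i=x_i$. From then on $X_i$ does not change until the script ends.

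We use Hoeffding's inequality for uniformly ergodic chains \cite{GO02}, in the following form. Suppose that a finite Markov chain enters some fixed state in one step with probability at least $c_0$, from every state. Then the average of a $[0,1]$-valued function over $h$ steps differs from its stationary mean by more than $\frac16$ with probability at most $Ce^{-ch}$, where $C,c$ depend only on $c_0$.

Suppose that decisions $1,\dots,i-1$ are in force when node $i$ starts counting. On $\cE_k$, all nodes are in the selection stage while it counts, and no other node decides during that time. So the undecided nodes follow continuous-time Glauber dynamics with stationary law
\[
\pi_i=\pi(\,\cdot\mid x_1,\dots,x_{i-1}).
\]
More precisely, their evolution agrees on $\cE_k$ with that of this dynamics, started when the count begins and driven by the same ticks and coins.

Observe this dynamics just after the ticks of node $i$. The result is a Markov chain with stationary law $\pi_i$, because the updates of $i$ and those of the other nodes each preserve $\pi_i$. In one step, with probability at least $c_0(n,\bar v)$, all undecided nodes tick and become inactive. By Hoeffding's inequality, the observed fraction is within $\frac16$ of $\pi_i(X_i=1)$, except with probability $Ce^{-cH}$. In that case the decision satisfies $\pi_i(X_i=x_i)\ge\frac13$.

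A withdrawal is in force at the next tick of the node. A node that locks has no locked neighbor, since it has just been active. As the weights are bounded, it captures the medium in any unit of time with probability at least $c$. So, except with probability $Ce^{-cH}$, decision $i$ is in force within time $H/6$. On $\cE_k$ this is before the next count starts and before any node leaves the selection stage.

By induction on $i$, apart from an event of probability $O(e^{-cH})$, the vector $x$ lies in $\cX$, is held throughout stage 4, and satisfies $\pi(x)\ge3^{-n}$. Since $\pi(x)\le e^{w\cdot x-\phi(w)}$, this implies $w\cdot x\ge\phi(w)-n\log3$. By (a), $|q_i'-Fw_i|\le2F$ for all $i$. Therefore
\[
\phi(q')-q'\cdot x\le nF\log3+2nF\le4nF ,
\]
which proves (c). \qed

\section{Appendix: recovery from errors}\label{APP.b}

The aim of this appendix is to prove Proposition~\ref{prop:recover}. Start from a clean state of level $k$. Let $T^\circ$ be the first time at which the root is in a guard or a pause and all followers are listening. Nobody transmits from then until the next frame, so that frame starts at time $T$.

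\subsection{Time until the network is quiet}

\begin{lemma}[{\bf Tail of $T^\circ$}]\label{lem:quiet}
For every $j>k$ we have $\PP(T^\circ>F_j^{10})\le e^{-cj^2}$.
\end{lemma}

\begin{proof}
Let $S$ be the first time at which the root starts either a frame of level $j$ or a pause with $Z\ge2F_j$. Levels change by at most one at a time. So all frames started before $S$ have level less than $j$, and those completed by time $S$ contain at most $3F_j$ ticks each. Except with probability $e^{-F_j/64}$, one of the first $F_j^7$ pauses has $Z\ge2F_j$. We may thus assume that $\cE_j$ holds and that $S\le4F_j^8$. On $\cE_j$, every test that starts before time $F_j^{10}$ has level at most $21j$. We also use that a threshold of level $l$ is at least $R_l/(4n)^n$, and that $\Gamma>3n(4n)^n$.

\medskip\noindent\emph{Step 1. Before time $S$, every test counter $z$ is at most $3nR_{j-1}$, and no follower starts a script of level $j$ or higher.}

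Consider the times before $S$, up to and including the first start of such a script. By \eqref{budget}, a script of level $l<j$ has at most $R_l$ activations. They are followed by a hold stage of at least $F_l-4nR_l\ge100nR_l$ ticks. So, in any interval in which a node has $t'$ ticks, it activates at most $R_{j-1}+t'/(100n)$ times.

Take a test in progress, with counters $t$ and $z$. Since it has not failed, $t\le4z+Cj^2$. By \eqref{ticks}, each node has had at most $2t+j^2$ ticks during the test. Hence
\[
z\le nR_{j-1}+(2t+j^2)/100\le nR_{j-1}+0.08\,z+Cj^2 ,
\]
and so $z\le3nR_{j-1}$. This is less than any threshold of level $j$ or higher, which proves the claim.

\medskip
In the remaining steps we consider the period from $S$ until the root next starts a frame after $S$. It contains at least $F_j+jR_j$ ticks of the root, and so has length at least $F_j+jR_j/2$. Call a script \emph{new} if a follower starts it during this period.

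\medskip\noindent\emph{Step 2. New scripts have level at most $j$, and the sum of their values of $R$ is $O(R_j)$.}

Let $B$ be the sum of the thresholds that launched the new scripts. By \eqref{budget}, during the period the root activates at most $R_j$ times, scripts that followers had already started activate at most $nR_{j-1}$ times, and new scripts at most $B/(2n)$ times. Each activation increases at most $n$ test counters, each by one. By Step 1, the counters at time $S$ add up to at most $3n^2R_{j-1}$. Therefore
\[
B\le3n^2R_{j-1}+n\Big(R_j+nR_{j-1}+\frac B{2n}\Big),
\]
which gives $B\le3nR_j$. This is less than any threshold of level $j+1$ or higher, and the sum of the values of $R$ is at most $(4n)^nB$. It follows also that the number of activations in the period, and with it every test counter, is $O(R_j)$.

\medskip\noindent\emph{Step 3. All new scripts start by time $S+O(R_j)$, except with probability $e^{-cR_j}$.}

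By Step 2, the control parts of all nodes together contain at most $C_1R_j$ ticks during the period, for some constant $C_1$. A new script starts only at an activation, and activations occur only in control parts. So the times in the period at which some node is in a control part form an interval that starts at $S$, or there are no such times. During this interval, ticks of nodes in control parts occur at total rate at least $1$. The probability that it lasts longer than $2C_1R_j$ and contains at most $C_1R_j$ such ticks is at most $e^{-cR_j}$.

\medskip\noindent\emph{Step 4. Conclusion.}

Every script that runs during the period has level at most $j$ and has started by time $S+O(R_j)$. On $\cE_j$ they have all ended by time $S+F_j+jR_j/50+O(R_j)$. From then on all nodes are inactive, so no follower remains in timing mode. Each remaining test has $z=O(R_j)$ and level at most $21j$, and therefore fails within $O(R_j)$ further ticks. For large $k_0$, all followers are thus listening by time $S+F_j+jR_j/10$. At that time the root is in its guard or its pause. Hence $T^\circ\le S+2F_j\le F_j^{10}$.
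\end{proof}

\subsection{Moments of the recovery time}

\begin{proof}[Proof of Proposition~\ref{prop:recover}]
Summing the bound of Lemma~\ref{lem:quiet} over $j$ gives $\E[(T^\circ)^4]\le F^C$. Let $N^\circ$ and $N$ be the numbers of ticks of the root up to times $T^\circ$ and $T$. We have
\[
\PP(N^\circ>2t)\le\PP(T^\circ>t)+\PP(\mathrm{Poisson}(t)>2t),
\]
and so $\E[(N^\circ)^4]\le F^C$.

A guard is shorter than the script that precedes it. Hence $N\le2N^\circ+Z^*$, where $Z^*$ is the length of the pause of the frame that contains $T^\circ$. At most $N^\circ$ frames start by time $T^\circ$, and the pause of a frame is independent of whether that frame starts by time $T^\circ$. Bounding $(Z^*)^4$ by the sum of $Z^4$ over these frames, we get $\E[(Z^*)^4]\le\E[Z^4]\,\E[N^\circ]$. Since $\E[Z^4]<\infty$, it follows that $\E[N^4]\le F^C$. Finally,
\begin{align*}
\PP(T>t)&\le\PP(N>t/2)+\PP(\mathrm{Poisson}(t)\le t/2),\\
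\PP(\Xi>4nt)&\le\PP(T>t)+\PP(\mathrm{Poisson}(2nt)>4nt).
\end{align*}
These two inequalities give the claimed bound.
\end{proof}

\end{document}
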